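# The flux balancing formula for CMC-1 surfaces from one matrix product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rossman, Umehara and Yamada proved that the fluxes at the ends of a mean curvature one surface in hyperbolic 3-space sum to zero. We derive this directly from the definition of mean curvature, the matrix identity $E_{12}E_{21}=E_{11}$, and Stokes' theorem. The proof does not use the Bryant representation, a dual surface, a Gauss map or the Gauss–Codazzi equations. As by-products we get short proofs of the existence of Bryant's lift and of Daniel's theorem on the Killing flux. We also recover the applications of the flux to regular ends.

## 1. The theorem and its earlier proofs

On complex $2\times2$ matrices, let $\langle\ ,\ \rangle$ be the symmetric bilinear form with $\langle X,X\rangle=-\det X$. The Hermitian matrices form Minkowski space, and
$$\mathbb H^3=\{x=x^*:\ \det x=1,\ x>0\}.$$
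We orient $\mathbb H^3$ by the following orthonormal frame at the identity $I$:
$$e_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad e_2=\begin{pmatrix}0&i\\-i&0\end{pmatrix},\qquad e_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
The isometries $x\mapsto axa^*$, with $a\in SL(2,\mathbb C)$, act transitively on positive orthonormal frames. We write $E_{jk}$ for the matrix units.

Let $M$ be a Riemann surface with local coordinate $z=u+iv$. For a conformal immersion $x:M\to\mathbb H^3$, let $N$ be the unit normal that makes $(x_u,x_v,N)$ positive, and let $H$ be the mean curvature with respect to $N$. A *branched CMC-1 immersion* is a smooth map that is a conformal immersion with $H=1$ outside a discrete set.

Put
$$\alpha=x_z\,x^{-1}\,dz,\qquad \mathrm{Fl}(\gamma)=-\frac1{2\pi i}\int_\gamma\alpha$$
for loops $\gamma$ in $M$. The form $\alpha$ does not depend on the coordinate, so it is defined on all of $M$.

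This is exactly the flux of [RUY]. There it is written with $dF\,F^{-1}$ in place of $\alpha$, where $F$ is a holomorphic lift on the universal cover and $x=FF^*$. For any such lift we have $x_z=F_zF^*$, and hence $dF\,F^{-1}=\alpha$.

**Theorem 1** (balancing formula, [RUY, Theorem 1]). *Let $\overline M$ be a closed Riemann surface, let $M=\overline M\setminus\{p_1,\dots,p_n\}$, and let $x:M\to\mathbb H^3$ be a branched CMC-1 immersion. Then $\mathrm{Fl}(\gamma)$ lies in $\mathfrak{sl}(2,\mathbb C)$ and depends only on the homology class of $\gamma$. If $\gamma_j$ is a small positive loop around $p_j$, then*
$$\sum_{j=1}^n\mathrm{Fl}(\gamma_j)=0 .$$

Nothing is assumed about the behaviour of $x$ at the punctures.

### Earlier proofs

The last step is always Stokes' theorem or the residue theorem. The substance is to pass from $H=1$ to a closed form on $M$. I know of the following routes.

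1. Rossman, Umehara and Yamada [RUY] use Bryant's representation theorem [B] to obtain $F$. They then use the dual surface [UY2] to express $dF\,F^{-1}$ through the hyperbolic Gauss map and the Hopf differential, which shows that it is single-valued.

2. The dual surface can be avoided, because $F$ is unique up to a constant right factor, or because $F_zF^{-1}=x_zx^{-1}$. Both facts appear in Kokubu, Takahashi, Umehara and Yamada [KTUY, §3]. This is the shortest earlier route I know, but it still rests on Bryant's theorem. That theorem is proved by taking an adapted frame, showing from the structure equations that an $\mathfrak{su}(2)$-connection is flat, and integrating the connection to correct the frame. See [T] for a recent general treatment.

3. The proof of [KTUY, Theorem 3.4] starts instead from holomorphicity of the Gauss map. It deduces that $\alpha$ is holomorphic from the integrability equation of a smooth frame.

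4. Korevaar, Kusner, Meeks and Solomon [KKMS] proved that the flux of Killing fields is a homology invariant. Daniel [D] identified that flux with $\mathrm{Fl}$ by several pages of computation with Bryant's representation.

### What is new

The contribution is the direct proof in Section 2. It replaces Bryant's theorem, and all the other intermediate results above, by one multiplication of matrix units at one point. No differential equation is solved, no covering space is used, and only two derivatives of $x$ occur.

The form $\alpha$ and the fact that it is holomorphic are known [KTUY]. The equation $(x_zx^{-1})_{\bar z}=0$ is also familiar as the Wess–Zumino–Witten equation [W].

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 show that the lift, the comparison with the Killing flux, and the applications to ends can all be recovered from this starting point.

## 2. The proof

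**Lemma 2.** *For every conformal immersion $x$ into $\mathbb H^3$, with area form $dS$,*
$$d\alpha=i\,(H-1)\,Nx^{-1}\,dS .$$

*Proof.* Fix a point. Replacing $x$ by $axa^*$ conjugates both sides by $a$. After rescaling $z$, we may therefore assume that at this point
$$x=I,\qquad x_u=e_1,\qquad x_v=e_2,\qquad N=e_3 .$$
Then $x_z=E_{12}$ and $x_{\bar z}=E_{21}$.

Differentiate the identities $\langle x_z,x_z\rangle=0$ and $\langle x_z,x\rangle=0$ with respect to $\bar z$. The first shows that the real vector $x_{z\bar z}$ is orthogonal to $x_u$ and $x_v$. The second gives $\langle x_{z\bar z},x\rangle=-\frac12$. By the definition of mean curvature, $\langle x_{z\bar z},N\rangle=\frac12H$. Thus $x_{z\bar z}=\frac12(I+He_3)$, and
$$(x_zx^{-1})_{\bar z}=x_{z\bar z}-x_zx_{\bar z}=\tfrac12(I+He_3)-E_{12}E_{21}=\tfrac12(H-1)\,e_3 .$$
Multiply by $d\bar z\wedge dz=2i\,dS$. ∎

*Proof of Theorem 1.* Since $\det x=1$, the form $\alpha$ is traceless. By Lemma 2, $d\alpha=0$ away from the branch points, and hence everywhere by continuity. So $\mathrm{Fl}$ is a homology invariant. The cycle $-\sum_j\gamma_j$ bounds the complement in $\overline M$ of small discs around the $p_j$, so its flux is zero by Stokes' theorem. ∎

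Our orientation convention loses no generality. If $x=FF^*$ with $F$ holomorphic, as in [RUY], then $\alpha$ is closed, and Lemma 2 forces $H=+1$ for our choice of $N$.

## 3. Two by-products

From now on $x$ is a branched CMC-1 immersion of a connected surface. Write $\alpha=A\,dz$, and use a prime for $d/dz$. By Section 2, $A$ is holomorphic and traceless. Also $\det A=-\langle x_z,x_z\rangle=0$, so $A^2=0$.

### Bryant's lift

For any holomorphic matrix function $\Psi$,
$$\Psi'=A\Psi\quad\Longrightarrow\quad \Psi^*x^{-1}\Psi\ \text{ is locally constant.}\tag{1}$$
Indeed, $(x^{-1}\Psi)_z=-x^{-1}A\Psi+x^{-1}A\Psi=0$ and $(\Psi^*)_z=0$. A Hermitian matrix function with zero $z$-derivative is locally constant.

On the universal cover, solve the linear equation $dF=\alpha F$ with $F(z_0)=x(z_0)^{1/2}$. Then $\det F=1$ and $\det F'=0$, and (1) gives $F^*x^{-1}F=I$. So $F$ is a null holomorphic map with $x=FF^*$. This is Bryant's lift.

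### The Killing flux

Every Killing field of $\mathbb H^3$ has the form $Y(x)=Bx+xB^*$ with $B\in\mathfrak{sl}(2,\mathbb C)$. Let $\gamma$ be a smooth loop avoiding the branch points. Let $\eta$ be its unit conormal, obtained by turning the unit tangent through $+\pi/2$ in the surface. Let $K$ be a smooth 2-chain in $\mathbb H^3$ with boundary $x\circ\gamma$, and let $\nu$ be its positive unit normal.

**Proposition 3** (Daniel [D]).
$$\int_\gamma\langle Y,\eta\rangle\,ds+2\int_K\langle Y,\nu\rangle\,dS=4\pi\operatorname{Re}\operatorname{tr}\bigl(B\,\mathrm{Fl}(\gamma)\bigr).$$

Up to orientation conventions, the left side is the flux of [KKMS]. Its relation to $\mathrm{Fl}$ was left open in [RUY].

*Proof.* On $\mathbb H^3$ let $\theta=dx\,x^{-1}$, so that $d\theta=\theta\wedge\theta$. For a tangent vector $V$ and a positive orthonormal frame $(V_1,V_2,V_3)$,
$$\langle Y,V\rangle=\operatorname{Re}\operatorname{tr}(B\,\theta(V)),\qquad d\theta(V_1,V_2)=-2i\,\theta(V_3).$$
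By equivariance it suffices to check these at $I$ with the frame $(e_1,e_2,e_3)$. There they read $\frac12\operatorname{tr}((B+B^*)V)=\operatorname{Re}\operatorname{tr}(BV)$ and $[e_1,e_2]=-2ie_3$.

Since $2ix_z=x_v+ix_u$, we have $2i\alpha=\theta(\eta)\,ds+i\theta$ along $\gamma$. By Stokes' theorem,
$$4\pi\,\mathrm{Fl}(\gamma)=2i\int_\gamma\alpha=\int_\gamma\theta(\eta)\,ds+2\int_K\theta(\nu)\,dS .$$
Apply $\operatorname{Re}\operatorname{tr}(B\,\cdot\,)$ to both sides. ∎

## 4. The applications to ends

The hyperbolic Gauss map $G$ is defined by requiring $\xi=(G,1)^T$ to span the column space of the rank-one matrix $x+N$. The Hopf differential is $Q=q\,dz^2$, where $q=-\langle x_{zz},N\rangle$. We assume that $G$ is nonconstant, as [RUY] do when dividing by $dG$.

In the normal position of Lemma 2, $A=E_{12}$ and $x+N=2E_{11}$. So these two matrices always have the same column space. Since $A$ is traceless and holomorphic,
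$$A=w\begin{pmatrix}G&-G^2\\1&-G\end{pmatrix}\tag{2}$$
with $w$ holomorphic and $G$ meromorphic.

We claim that $q=wG'$. We have $x_{zz}=(A'+A^2)x=A'x$ and $\langle x_{zz},x\rangle=0$. Differentiating $A\xi=0$ gives $A'\xi=-wG'\xi$. Left multiplication by a traceless matrix is skew for $\langle\ ,\ \rangle$, because its exponential preserves determinants. Hence
$$q=-\langle A'x,\,x+N\rangle=\langle x,\,A'(x+N)\rangle=-wG'\langle x,\,x+N\rangle=wG'.$$

At a *regular end* $z=0$, as in [RUY], $G$ is meromorphic and
$$q=q_{-2}z^{-2}+q_{-1}z^{-1}+q_0+\cdots .$$
The end has *Type I* if $q_{-2}\ne0$, and *Type II* otherwise. After an isometry, which only conjugates the flux, we may write
$$G=c\,z^l(1+\kappa z+\cdots),\qquad w=z^{-m-1}(w_0+w_1z+\cdots),\qquad l\ge1,\quad c\,w_0\neq0 .$$
The integer $m$ is the *multiplicity* of the end.

**Theorem 4.** *In the setting of Theorem 1:*

*(a) A Type I end has nonzero flux. In particular it cannot be the only end.*

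*(b) If all ends are regular and are zeros or poles of $G$, then the number of Type I ends is not one.*

*(c) A Type II end has zero flux if $\operatorname{ord}q>m-2$, and nonzero flux if $\operatorname{ord}q=m-2$.*

*(d) A Type II end with $m=2$ has nonzero flux if and only if $4q_0-4\kappa q_{-1}+q_{-1}^2\ne0$.*

Parts (a) and (b) are Proposition 2, Corollary 3 and Theorem 7 of [RUY], and we keep their residue argument. Parts (c) and (d) contain their Theorem 4, with a correction noted below. Our proof of these parts uses (1) in place of the dual surface, the secondary Gauss map and the log-term criterion.

By (a) and (c), a regular end with $m=1$ has zero flux exactly when $Q$ is holomorphic there. A complete regular end is embedded if and only if $m=1$ [UY1], so this is Corollary 5 of [RUY].

*Proof of (a) and (b).* By (2), the upper left entry of the flux is $-\operatorname{Res}(qG/G')$. This equals $-q_{-2}/l$ at a zero of $G$ of order $l$, and $q_{-2}/l$ at a pole of order $l$. It is nonzero exactly for Type I. By Theorem 1, these entries sum to zero over the ends.

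*Proof of (c).* Put $r=\operatorname{ord}q+2=l-m\ge1$. Then $wG$ and $wG^2$ are holomorphic at $0$, so the flux is $-(\operatorname{Res}w)E_{21}$.

On bounded holomorphic functions on a small disc, define
$$T\phi(z)=\int_0^z w(s)\int_0^s G'(t)\,\phi(t)\,dt\,ds .$$
We have $|T\phi(z)|\le C|z|^r\sup|\phi|$, so $T$ is a contraction if the disc is small enough. Let $f$ solve $f=1-Tf$. Then
$$f=1-\frac{q_{r-2}}{lr}\,z^r+O(z^{r+1}),\tag{3}$$
and we shrink the disc so that $f$ has no zeros.

Put $y=-\int_0^zG'f$, so that $f'=wy$ and $y'=-G'f$. Let $h$ be a primitive of $w/f^2$ on the punctured disc, possibly multivalued. Substitution in (2) shows that the columns
$$\psi=\begin{pmatrix}Gf+y\\ f\end{pmatrix},\qquad \chi=h\psi+\begin{pmatrix}1/f\\0\end{pmatrix}$$
satisfy $\psi'=A\psi$ and $\chi'=A\chi$. By (1), the quantity
$$\psi^*x^{-1}\chi=h\,\psi^*x^{-1}\psi+\psi^*x^{-1}\begin{pmatrix}1/f\\0\end{pmatrix}$$
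is constant. Here $\psi$, $f$ and $x$ are single-valued, and $\psi^*x^{-1}\psi>0$. So $h$ is single-valued, which means that
$$\operatorname{Res}\,(w/f^2)=0 .\tag{4}$$

Consequently $\operatorname{Res}w=\operatorname{Res}\,w(1-f^{-2})$. By (3), the function $w(1-f^{-2})$ has order exactly $r-m-1$. Its residue is therefore zero if $r>m$ and nonzero if $r=m$.

*Proof of (d).* If $q_{-1}=0$, the claim follows from (c). Otherwise $l=3$. Put $\sigma=w_1/w_0$. The relation $q=wG'$ gives $q_0/q_{-1}=\sigma+\frac43\kappa$.

The function $f=1+f_1z+f_2z^2+\cdots$ satisfies $f''-(w'/w)f'+qf=0$. Comparing coefficients gives
$$3f_1=-q_{-1},\qquad 8f_2=(\sigma-q_{-1})f_1-q_0 .$$
Equation (4) reads $w_2-2f_1w_1+(3f_1^2-2f_2)w_0=0$. Hence
$$-4\,\frac{w_2}{w_0}=q_0+3\sigma q_{-1}+q_{-1}^2=4q_0-4\kappa q_{-1}+q_{-1}^2 .$$
Since $\operatorname{Res}w=w_2$, this proves (d). ∎

**Remark.** For $m=2$ and $q_{-1}\neq0$, the arXiv version of [RUY, Theorem 4] prints the condition $4(1-\kappa)q_0+q_{-1}^2\ne0$. This is a misprint, because it depends on the coordinate. The substitution $z=t+bt^2$ fixes $q_{-1}$, adds $3b$ to $\kappa$, and adds $3bq_{-1}$ to $q_0$. The printed expression becomes a nonconstant polynomial in $b$, whereas the expression in (d) is unchanged.

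## References

[B] R. Bryant, *Surfaces of mean curvature one in hyperbolic space*, Astérisque 154–155 (1987), 321–347.

[D] B. Daniel, *Flux for Bryant surfaces and applications to embedded ends of finite total curvature*, Illinois J. Math. 47 (2003), 667–698; arXiv:math/0303307.

[KKMS] N. Korevaar, R. Kusner, W. H. Meeks III and B. Solomon, *Constant mean curvature surfaces in hyperbolic space*, Amer. J. Math. 114 (1992), 1–43.

[KTUY] M. Kokubu, M. Takahashi, M. Umehara and K. Yamada, *An analogue of minimal surface theory in $SL(n,\mathbb C)/SU(n)$*, Trans. Amer. Math. Soc. 354 (2002), 1299–1325; arXiv:math/0008016.

[RUY] W. Rossman, M. Umehara and K. Yamada, *A new flux for mean curvature 1 surfaces in hyperbolic 3-space, and applications*, arXiv:dg-ga/9710015. Published as *Flux for mean curvature 1 surfaces in hyperbolic 3-space, and applications*, Proc. Amer. Math. Soc. 127 (1999), 2147–2154. Statement numbers refer to the arXiv version.

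[T] A. Teleman, *A gauge theoretical generalization of Bryant's correspondence*, arXiv:2602.17132.

[UY1] M. Umehara and K. Yamada, *Complete surfaces of constant mean curvature-1 in the hyperbolic 3-space*, Ann. of Math. 137 (1993), 611–638.

[UY2] M. Umehara and K. Yamada, *A duality on CMC-1 surfaces in hyperbolic space, and a hyperbolic analogue of the Osserman inequality*, Tsukuba J. Math. 21 (1997), 229–237.

[W] E. Witten, *Non-abelian bosonization in two dimensions*, Comm. Math. Phys. 92 (1984), 455–472.
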